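\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{properties}[theorem]{Properties}

\newcommand\cA{\mathcal{A}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cM{\mathcal{M}}
\newcommand\cS{\mathcal{S}}
\newcommand\oC{\mathbf{C}}
\newcommand\oP{\mathbf{P}}
\newcommand\fX{\mathfrak{X}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Aff{\mathrm{Aff}_{\mathcal{C}}}
\newcommand\Dec{\mathrm{Dec}\,}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\HHom{\underline{\mathrm{Hom}}}
\newcommand\Map{\mathrm{Map}}
\newcommand\pro{\mathrm{pro}}
\newcommand\id{\mathrm{id}}
\newcommand\by{\times}
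\newcommand\pd{\partial}
\newcommand\eps{\varepsilon}
\newcommand\co{\colon\thinspace}

\begin{document}

\title{Resolving higher stacks by repeated choice of atlases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pridham's theorem that strongly quasi-compact $n$-geometric stacks, in any HAG context, are modelled by $n$-hypergroupoids in affine objects. The original passage from a stack to a hypergroupoid is an induction with $2^n-1$ steps. We replace it with one operation on simplicial stacks, given by a closed formula and applied $n$ times. The same operation yields the spaces of morphisms. Without quasi-compactness the theorem needs a correction, and we prove the corrected statement.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An Artin stack with affine diagonal is the quotient of the \v Cech nerve of any affine atlas. The main theorem of \cite{Pri}, Theorem 4.15, extends this to the $n$-geometric stacks of \cite{hag2}. \v Cech nerves give way to $n$-hypergroupoids, which are simplicial affine objects whose horn-filling maps are coverings, and are equivalences in levels above $n$. Every strongly quasi-compact $n$-geometric stack is presented by one of these, and morphisms are computed by passing to hypercovers of the source. We give a simpler proof of this theorem.

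The hard part is to construct a hypergroupoid from a stack. If no degeneracy maps were required, we could choose an atlas for each matching object in turn. However, adjoining degeneracies freely would destroy smoothness of the matching maps. In \cite[Proposition 4.5]{Pri}, they are supplied cofreely. One finds the lowest level whose matching map is not affine, and pulls back along the cofree simplicial object on an atlas for that level. This repairs one matching map but may spoil all those below it, and a binary counter shows that the process stops after at most $2^n-1$ steps.

We keep the cofree objects, but use them in all levels at once, and we measure progress by the levels themselves instead of by their matching maps. Let $Z$ be a simplicial stack with $Z_0,\ldots,Z_{n-1}$ all $k$-geometric. Choose atlases $U_r\to Z_r$ for $r<n$, with no compatibility between them. Let an $m$-simplex of $Z'$ be an $m$-simplex $z$ of $Z$, together with a lift of $\alpha^*z$ to $U_r$ for every $\alpha\co[r]\to[m]$ with $r<n$. Then $Z'\to Z$ is a hypercover. For $m<n$, the lift indexed by $\alpha=\id$ determines $z$, so $Z'_m$ is obtained from the affine $U_m$ by pulling back atlases. Atlases are $(k-1)$-representable, so $Z'_m$ is $(k-1)$-geometric. After $k$ repetitions these levels are affine, and the construction is finished.

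The rest of the proof also shortens. One identity for d\'ecalage shows that a hypergroupoid is a hypercover of its realisation. After that only boundary inclusions occur, so we need no analysis of anodyne extensions as in \cite[Lemmas 2.14, 2.18 and 3.12]{Pri}. The locality results \cite[Lemma 1.10 and Proposition 1.11]{Pri} are absorbed into the induction showing that realisations are geometric.

Theorem 4.15 of \cite{Pri} is also stated with disjoint unions of affines in place of affines. Read literally, that version needs a correction: the realisation of a $1$-hypergroupoid need not then be $1$-geometric (Example \ref{BZ}). We show that realisation is still fully faithful, and that its image lies between the $n$-geometric and the $(n+1)$-geometric stacks.

Several ingredients are borrowed. The cofree objects, the use of d\'ecalage in Proposition \ref{real}, and the reduction of Proposition \ref{maps} to a lifting problem all come from \cite[\S 4]{Pri}. Cofree objects are also the classical device for refining a hypercovering (see the chapter \emph{Hypercoverings} of \cite{Stacks}). Proposition \ref{hyper} is a truncated, geometric form of the relation between Kan objects and hypercoverings in \cite[Corollary A.5.6.4]{SAG}. What is new is Lemma \ref{round} and the induction based on it. Later accounts of the theorem appear in \cite{notes} and \cite[Theorem 5.13]{EP}, and an analogue in derived differential topology, from \cite{Nui}, is used in \cite{Zeng}. I know of no earlier construction of the resolution which avoids the induction of \cite{Pri}.

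Section \ref{background} fixes the setting, and Section \ref{hypsn} collects the formal properties of matching maps. The comparison is in Section \ref{mainsn}, ending with Theorem \ref{main}. The new construction occupies \S\ref{ressn}, which can be read without \S\ref{decsn} or \S\ref{realsn}. No result of \cite{Pri} is assumed.

\subsection*{Notation and conventions}

We work in $\infty$-categories, so limits are homotopy limits, except where \S\ref{morsn} says otherwise. We write $s\cS$ for the simplicial objects of $\cS$, and $|X|$ for the colimit of $X\in s\cS$. Objects of $\cS$ are regarded as constant simplicial objects.

For a finite simplicial set $K$, put $M_KX:=\varprojlim_{\Delta^m\to K}X_m$. The functor $K\mapsto M_KX$ takes pushouts along inclusions to pullbacks. Given $g\co X\to Z$ and $K\subset L$, write
\[
g_{K\subset L}\co M_LX\to M_KX\by_{M_KZ}M_LZ
\]
for the induced map. The \emph{matching maps} of $g$ are $\mu_m(g):=g_{\pd\Delta^m\subset\Delta^m}$ for $m\ge0$. Its \emph{horn maps} in level $m\ge1$ are the maps $g_{\Lambda^m_i\subset\Delta^m}$.

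\section{Background on geometric stacks}\label{background}

\subsection{The setting}

Let $\cS$ be a complete and cocomplete $\infty$-category, whose objects we call \emph{stacks}. Let $\cA\subset\cS$ be a full subcategory closed under equivalences and finite limits, whose objects we call \emph{affine}. Fix a class $\oC$ of morphisms in $\cA$ and a class $\eps$ of morphisms in $\cS$, each containing the equivalences and stable under composition and base change.

The next definition is that of \cite[Definition 1.3.3.1]{hag2}, in the form and with the indexing used in \cite{Pri}.

\begin{definition}
\begin{enumerate}
\item A stack $F$ is \emph{$0$-geometric} if it is affine. A \emph{$0$-atlas} is then an equivalence $U\to F$.
\item A morphism $F\to G$ is \emph{$k$-representable} if $F\by_GT$ is $k$-geometric for every $T\to G$ with $T$ affine. It is \emph{in $k$-$\oC$} if, in addition, each $F\by_GT$ has a $k$-atlas $U$ with $U\to T$ in $\oC$.
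\item For $k>0$, a \emph{$k$-atlas} of $F$ is a morphism $U\to F$ in $(k-1)$-$\oC$ with $U$ affine. The stack $F$ is \emph{$k$-geometric} if it has a $k$-atlas and its diagonal is $(k-1)$-representable.
\end{enumerate}
A stack is \emph{geometric} if it is $k$-geometric for some $k$. A \emph{$\oC$-morphism} is a morphism in $k$-$\oC$ for some $k$.
\end{definition}

We assume the following, for a fixed $d\in\{0,1\}$.

\begin{properties}\label{props}
\begin{enumerate}
\item[(R1)] For $X\in s\cS$, the map $X_0\to|X|$ is in $\eps$.
\item[(R2)] If all matching maps of $g$ are in $\eps$, then $|g|$ is an equivalence.
\item[(R3)] If all horn maps of $X\to Y$ are in $\eps$, then $|X\by_YZ|\to|X|\by_{|Y|}|Z|$ is an equivalence for every $Z\to Y$.
\item[(C1)] Every $\oC$-morphism is in $\eps$.
\item[(C2)] If $V\to U\to W$ are morphisms in $\cA$, with $V\to U$ and $V\to W$ in $\oC$, then $U\to W$ is in $\oC$.
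\item[(C3)] If $F\to G$ is in $\eps$ and $T\to G$ has affine source, then there is $T'\to T$ in $\oC$ such that $T'\to G$ lifts to $F$.
\item[(C4)] If $T'\to T$ is in $\oC$ and $F\to T$ is such that $F\by_TT'$ is affine, then $F$ is $d$-geometric.
\end{enumerate}
\end{properties}

\begin{remark}
Conditions (R1)--(R3) are \cite[Properties 1.7]{Pri}. Conditions (C1)--(C4) say more than \cite[Properties 1.8]{Pri}, but they record facts on which the proofs there rely. The proof of Theorem 4.7 there uses (C1), and (C2) is the case $n=0$ of its last assertion. Conditions (C3) and (C4), with $d=0$, underlie the argument quoted for Lemma 1.10 there. We will not use (C3) or (C4) in \S\ref{ressn}.
\end{remark}

The following facts are standard (compare \cite[\S1.3.3]{hag2}).

\begin{lemma}\label{formal}
\begin{enumerate}
\item Each of the conditions ``$k$-geometric'', ``$k$-representable'' and ``in $k$-$\oC$'' implies the same condition for $k+1$.
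\item If $F\to G$ is $k$-representable and $G$ is $k$-geometric, then $F$ is $k$-geometric. The $k$-representable morphisms and the morphisms in $k$-$\oC$ are stable under base change and composition, and hence under finite products.
\item The diagonal of a $k$-representable morphism is $\max(k-1,0)$-representable.
\item A $\oC$-morphism between affines is in $\oC$.
\end{enumerate}
\end{lemma}
\begin{proof}
Stability under base change is built into the definitions. Every morphism in $\cA$ is $0$-representable, and (1) follows from this by induction.

We prove (2) and (3) together, by induction on $k$. The case $k=0$ holds because $\cA$ is closed under fibre products, so let $k>0$. For (3), take $T\to F\by_GF$ with $T$ affine. After base change along $T\to G$, we may assume that $G$ is affine and $F$ is $k$-geometric. The pullback of the diagonal to $T$ is then
\[
(F\by_{F\by F}T)\by_{(G\by_{G\by G}T)}T.
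\]
This is $0$-representable over the $(k-1)$-geometric stack $F\by_{F\by F}T$, so is $(k-1)$-geometric.

For (2), take $k$-atlases $V\to G$ and $U\to F\by_GV$. By induction, $U\to F$ is a $k$-atlas. The diagonal of $F$ is $F\to F\by_GF$ followed by a base change of the diagonal of $G$, so it is $(k-1)$-representable. Thus $F$ is $k$-geometric, and $k$-representable morphisms compose. The same choice of atlases shows that morphisms in $k$-$\oC$ compose.

For (4), let $U\to W$ be in $k$-$\oC$; the case $k=0$ is clear. Otherwise there is a $k$-atlas $V\to U$ with $V\to W$ in $\oC$. By induction $V\to U$ is in $\oC$, and (C2) applies.
\end{proof}

In particular, $F$ is $k$-geometric if and only if $F\to\ast$ is $k$-representable.

\subsection{HAG contexts}

Take a HAG context, with category $\Aff$ of affine objects, topology $\tau$ and class of morphisms $\oP$. Let $\cS$ be the $\infty$-category of $\tau$-hypersheaves on $\Aff$, and let $\eps$ be the class of effective epimorphisms. There are two choices of $\cA$.

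For \emph{strongly quasi-compact} stacks, $\cA$ consists of the representable stacks, and $\oC$ of the $\oP$-morphisms which lie in $\eps$. For \emph{arbitrary} geometric stacks, $\cA$ consists of the disjoint unions of representable stacks. In that case $\oC$ consists of the $\eps$-morphisms $\coprod U_i\to W$ for which each $U_i\to W$ is a representable $\oP$-morphism.

\begin{proposition}
Properties \ref{props} hold with $d=0$ for the first choice, and with $d=1$ for the second.
\end{proposition}
\begin{proof}
In any hypercomplete $\infty$-topos, (R1) is elementary, while (R2) and (R3) are the basic results on trivial Kan fibrations and Kan fibrations in \cite[\S A.5]{SAG}. Condition (C1) holds because atlases provide local sections. For the rest we use three facts from \cite{hag2}.
\begin{enumerate}
\item[(a)] The Yoneda embedding is fully faithful and preserves finite coproducts. Every covering family has a finite subcover $\{T_i\to T\}$, and then $\coprod T_i\to T$ is in $\oP$. Inclusions of summands are in $\oP$ (\S1.3.2).
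\item[(b)] A stack over a representable stack is representable if it is so $\tau$-locally on the base (Proposition 1.3.2.8).
\item[(c)] A morphism $U\to W$ of representable stacks is in $\oP$ if there is an epimorphism $V\to U$ of representable stacks with $V\to U$ and $V\to W$ in $\oP$ (the lowest case of Proposition 1.3.3.6).
\end{enumerate}
Now (a) gives (C3). For the first choice of $\cA$, (C2) is (c) and (C4) is (b).

For the second choice, (b) shows that a disjoint union of representable stacks has representable diagonal, so $\cA$ is closed under finite limits. Condition (C2) reduces to (c), because finitely many summands of $V$ suffice to cover each summand of $U$. In (C4), the morphism $F\to F\by_TF$ becomes representable after base change to $T'$, so is representable by (b). Hence the diagonal of $F$ is $0$-representable, and $F\by_TT'\to F$ is a $1$-atlas.
\end{proof}

\section{Hypergroupoids and hypercovers}\label{hypsn}

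\subsection{Matching maps}

\begin{definition}
A morphism $X\to Y$ in $s\cA$ is an \emph{$n$-hypergroupoid} if its horn maps are in $\oC$, and are equivalences in levels $m>n$. When $Y=\ast$, we call $X$ an $n$-hypergroupoid.

A morphism $g$ in $s\cS$ is an \emph{$n$-hypercover} if $\mu_m(g)$ is a $\oC$-morphism for all $m$, and an equivalence for $m\ge n$.
\end{definition}

By Lemma \ref{formal}(4), the $n$-hypercovers in $s\cA$ are the trivial homotopy $(n,\oC)$-hypergroupoids of \cite{Pri}.

\begin{lemma}\label{cells}
Let $g\co X\to Z$ be a morphism in $s\cS$, and let $K\subset L$ be finite.
\begin{enumerate}
\item The map $g_{K\subset L}$ is a composite of base changes of matching maps, with one copy of $\mu_m(g)$ for each non-degenerate $m$-simplex of $L$ outside $K$.
\item For $h\co Z\to Y$, the map $(hg)_{K\subset L}$ is $g_{K\subset L}$ followed by a base change of $h_{K\subset L}$. If $g'$ is a base change of $g$, then $g'_{K\subset L}$ is a base change of $g_{K\subset L}$.
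\item If $X$ and $Z$ are constant, then the horn maps of $g$ are equivalences, $\mu_0(g)=g$, and $\mu_{m+1}(g)$ is the diagonal of $\mu_m(g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), attach the simplices in order of dimension. Part (2) is the pasting law for pullbacks. For (3), $M_KX$ is the power $X^K$ by the homotopy type of $K$; horns are contractible, and $\pd\Delta^{m+1}$ is the suspension of $\pd\Delta^m$.
\end{proof}

We will use the following consequences without comment. The object $M_KX$ is affine if the levels of $X$ up to $\dim K$ are affine. Both $n$-hypergroupoids and $n$-hypercovers are stable under composition and base change. By (C1) and (R2), $n$-hypercovers become equivalences on realisation.

Moreover, $\Delta^m$ is obtained from a horn by attaching one $(m-1)$-simplex and one $m$-simplex. So the horn maps of an $n$-hypercover are $\oC$-morphisms, and are equivalences in levels $m>n$.

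\begin{lemma}\label{recognise}
Let $X,Y\in s\cA$, let $\fX\to|Y|$ be a morphism of stacks, and let $X\to Y\by_{|Y|}\fX$ be an $n$-hypercover. Then $X\to Y$ is an $n$-hypergroupoid, and $|X|\simeq\fX$ over $|Y|$.
\end{lemma}
\begin{proof}
The horn maps of $Y\by_{|Y|}\fX\to Y$ are equivalences, so $X\to Y$ has the same horn maps as the given hypercover. They lie in $\oC$ by Lemma \ref{formal}(4). By (R2) and (R3), $|X|\simeq|Y\by_{|Y|}\fX|\simeq\fX$.
\end{proof}

\subsection{D\'ecalage}\label{decsn}

Write $K^{\rhd}$ for the right cone on $K$. The d\'ecalage of $X\in s\cS$ (\cite[VI.1]{Ill}) is given by $(\Dec X)_m:=M_{(\Delta^m)^{\rhd}}X=X_{m+1}$. Restriction to the base and to the apex of the cone gives maps $\Dec X\to X$ and $\Dec X\to X_0$. The second is an augmentation with extra degeneracies, so $|\Dec X|\simeq X_0$, compatibly with the maps to $|X|$. For $g\co X\to Z$, we thus have morphisms
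\[
Dg\co\Dec X\to\Dec Z\by_ZX,\qquad
\bar Dg\co\Dec X\to(\Dec Z\by_ZX)\by_{Z_0}X_0.
\]

\begin{lemma}\label{dec}
We have $\mu_m(\bar Dg)\simeq\mu_{m+1}(g)$. If $g$ is an $n$-hypergroupoid, then $(Dg)_0$ is in $\oC$, and $Dg$ is an $(n-1)$-hypergroupoid for $n>0$ and an equivalence for $n=0$.
\end{lemma}
\begin{proof}
The natural map $M_{K^{\rhd}}X\to M_K(\Dec X)\by_{X_0^K}X_0$ is an equivalence. Indeed, this holds when $K$ is empty or a simplex, and both sides take cell attachments to pullbacks. So, computing matching objects in $\cS_{/X_0}$, the source and target of $\bar Dg$ have $K$-matching objects
\[
M_{K^{\rhd}}X\quad\text{and}\quad(M_{K^{\rhd}}Z\by_{M_KZ}M_KX)\by_{Z_0}X_0.
\]
For $K\subset\Delta^m$, passing to the slice does not alter $(\bar Dg)_{K\subset\Delta^m}$. Hence
\[
(\bar Dg)_{K\subset\Delta^m}\simeq g_{K^{\rhd}\cup\Delta^m\subset\Delta^{m+1}}.
\]
For $K=\pd\Delta^m$ we have $K^{\rhd}\cup\Delta^m=\pd\Delta^{m+1}$, which gives the first claim. For $K=\Lambda^m_i$ we have $K^{\rhd}\cup\Delta^m=\Lambda^{m+1}_i$.

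By Lemma \ref{cells}(2) and (3), $Dg$ and $\bar Dg$ have the same horn maps. Thus the horn maps of $Dg$ in level $m$ are horn maps of $g$ in level $m+1$, while $(Dg)_0$ is a horn map of $g$ in level $1$. Finally, by induction on the level, a $0$-hypergroupoid which is an equivalence in level $0$ is an equivalence.
\end{proof}

The last observation, applied to $X_0\to X$, also shows that a $0$-hypergroupoid $X$ is constant.

\section{Comparison with $n$-geometric stacks}\label{mainsn}

\subsection{Realisations}\label{realsn}

\begin{proposition}\label{real}
If $f\co X\to Y$ is an $n$-hypergroupoid, then $|f|$ is $(n+d)$-representable. If $f_0$ is in $\oC$, then $|f|$ is in $(n+d)$-$\oC$.
\end{proposition}
\begin{proof}
By (R1) and (R3), the base change of $|f|$ along the $\eps$-morphism $Y_0\to|Y|$ is the realisation of the $n$-hypergroupoid $X\by_YY_0$. So it suffices to prove the following by induction on $n$.

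\emph{Let $F\to G$ be a morphism of stacks, and $V\to G$ an $\eps$-morphism with $V$ affine. Suppose that $F\by_GV\simeq|X|$ for an $n$-hypergroupoid $X$. Then $F\to G$ is $(n+d)$-representable, and is in $(n+d)$-$\oC$ if $X_0\to V$ is in $\oC$.}

Given $T\to G$ with $T$ affine, (C3) provides $T'\to T$ in $\oC$ lifting to $V$. By (R3), we may replace $F,G,V,X$ with $F\by_GT,\ T,\ T',\ X\by_VT'$. We may therefore assume that $V\to G$ is in $\oC$. We must show that $F$ is $(n+d)$-geometric, and that it has an $(n+d)$-atlas whose map to $G$ is in $\oC$ whenever $X_0\to V$ is.

If $n=0$, then $|X|\simeq X_0$, so $F$ is $d$-geometric by (C4). For $d=1$, the required atlas is $X_0\to F$. For $d=0$, apply (C2) to $X_0\to F\to G$.

If $n>0$, put $L:=\Dec X\by_XX_0$. By Lemma \ref{dec}, this is an $(n-1)$-hypergroupoid with $L_0\to X_0$ in $\oC$. By (R3), $|L|\simeq X_0\by_{|X|}X_0$. We can therefore apply the inductive hypothesis twice.

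First, $|L|$ is the base change of $X_0\to|X|$ along itself, so $X_0\to|X|$ is in $(n+d-1)$-$\oC$. As $|X|\to F$ is a base change of $V\to G$, the composite $X_0\to F$ is an $(n+d)$-atlas, and it has the required property.

Secondly, $|L|$ is the base change of $F\to F\by_GF$ along the $\eps$-morphism $X_0\by_VX_0\to F\by_GF$. So $F\to F\by_GF$ is $(n+d-1)$-representable. Since $G$ is affine, so is the diagonal of $F$.
\end{proof}

\begin{proposition}\label{hyper}
If $f\co X\to Y$ is an $n$-hypergroupoid, then the canonical map $\gamma(f)\co X\to Y\by_{|Y|}|X|$ is an $n$-hypercover.
\end{proposition}
\begin{proof}
Write $g\co X\to Z$ for $\gamma(f)$. Since $\Dec Z\simeq\Dec Y\by_YZ$, we have $Dg\simeq Df$. The source of $Df$ has realisation $X_0$. By (R3), its target has realisation $Y_0\by_{|Y|}|X|=Z_0$. These identifications are induced by the augmentations used to define $\bar Dg$, so $|Df|\simeq g_0$ and $\gamma(Df)\simeq\bar Dg$. Lemma \ref{dec} now gives
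\[
\mu_0(\gamma(f))\simeq|Df|,\qquad\mu_{m+1}(\gamma(f))\simeq\mu_m(\gamma(Df)).
\]
If $n=0$, then $Df$ is an equivalence, so all these maps are equivalences. If $n>0$, then $|Df|$ is a $\oC$-morphism by Proposition \ref{real}, and $\gamma(Df)$ is an $(n-1)$-hypercover by induction.
\end{proof}

\subsection{Resolutions}\label{ressn}

Evaluation $Z\mapsto Z_r$ has a right adjoint $G_r\co\cS\to s\cS$. Here $(G_rT)_m$ is the product of copies of $T$ indexed by the maps $[r]\to[m]$ in $\Delta$. More generally, $M_KG_rT\simeq T^{K_r}$.

\begin{lemma}\label{round}
Let $Z\in s\cS$, and suppose that $Z_0,\ldots,Z_{n-1}$ are $k$-geometric, with $k>0$. Then there is an $n$-hypercover $Z'\to Z$ for which $Z'_0,\ldots,Z'_{n-1}$ are $(k-1)$-geometric.
\end{lemma}
\begin{proof}
Choose $k$-atlases $u_r\co U_r\to Z_r$ for $r<n$, and pull back along the units of the adjunctions to form
\[
Z':=Z\by_{\prod_{r<n}G_rZ_r}\prod_{r<n}G_rU_r.
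\]
Below, $\alpha$ ranges over all maps $[r]\to[m]$ with $r<n$.

The $r$-simplices of $\Delta^m$ outside $\pd\Delta^m$ are the surjections $[r]\to[m]$. Therefore $\mu_m(Z'\to Z)$ is a base change of the finite product
\[
\prod_{\alpha\text{ surjective}}u_r.
\]
This is a $\oC$-morphism, and the product is empty for $m\ge n$. So $Z'\to Z$ is an $n$-hypercover.

For $m<n$, one of the maps $\alpha$ is the identity of $[m]$. Separating that factor gives
\[
Z'_m=Z_m\by_{\prod_{\alpha}Z_r}\prod_{\alpha}U_r\ \simeq\ U_m\by_{\prod_{\alpha\ne\id}Z_r}\prod_{\alpha\ne\id}U_r.
\]
This is the pullback of the $(k-1)$-representable morphism $\prod_{\alpha\ne\id}u_r$ to the affine $U_m$, so it is $(k-1)$-geometric.
\end{proof}

\begin{example}
Let $Z$ be a constant $n$-geometric stack $\fX$. For $n=1$, $Z'$ is the \v Cech nerve of $U_0\to\fX$. For $n=2$, we have $Z'_0=U_0\by_{\fX}U_1$, while $Z'_1$ is the fibre product over $\fX$ of two copies of $U_0$ and three of $U_1$. Both are $1$-geometric, and a second application of the lemma makes them affine.
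\end{example}

\begin{proposition}\label{res}
Let $h\co Z\to Y$ be a morphism in $s\cS$ with $Y\in s\cA$. Suppose that $Z_m$ is geometric for $m<n$, and that $\mu_m(h)$ is $0$-representable for $m\ge n$. Then there is an $n$-hypercover $X\to Z$ with $X\in s\cA$.
\end{proposition}
\begin{proof}
Choose $k$ with $Z_0,\ldots,Z_{n-1}$ all $k$-geometric. Applying Lemma \ref{round} $k$ times gives an $n$-hypercover $X\to Z$ with $X_m$ affine for $m<n$. For $m\ge n$, the matching map
\[
X_m\to M_{\pd\Delta^m}X\by_{M_{\pd\Delta^m}Y}Y_m
\]
is a base change of $\mu_m(h)$. Its target is affine by induction on $m$, so $X_m$ is affine.
\end{proof}

We can now recover \cite[Theorem 4.7]{Pri}.

\begin{theorem}\label{present}
Let $Y\in s\cA$, and let $f\co\fX\to|Y|$ be $n$-representable. Then there is an $n$-hypergroupoid $X\to Y$ with $|X|\simeq\fX$ over $|Y|$. If $f$ is a $\oC$-morphism, then $X_0\to Y_0$ is in $\oC$.
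\end{theorem}
\begin{proof}
The levels of $Z:=Y\by_{|Y|}\fX$ are $n$-geometric. By Lemma \ref{cells}, $\mu_m(Z\to Y)$ is a base change of the $m$-fold iterated diagonal of $f$. By Lemma \ref{formal}(3), this is $0$-representable for $m\ge n$. Now apply Proposition \ref{res} and Lemma \ref{recognise}. If $f$ is a $\oC$-morphism, then $X_0\to Z_0\to Y_0$ is a $\oC$-morphism between affines, so is in $\oC$.
\end{proof}

\subsection{Morphisms}\label{morsn}

The simplicial category in \cite[Theorem 4.15]{Pri} is built from strict diagrams. To cover both forms of that theorem, let $\cM$ be a model category whose $\infty$-category is a full subcategory of $\cS$, containing $\cA$ and closed under finite limits. Thus $\cM$ can be a model for $\cS$, or $\Aff$ itself in the strongly quasi-compact case.

We use two standard facts about the Reedy model structure on $s\cM$. Matching objects of Reedy fibrant objects, and pullbacks of Reedy fibrations along maps of such objects, compute the corresponding limits in $\cS$. Also, $s\cM$ presents the $\infty$-category of simplicial objects in the $\infty$-category of $\cM$ (\cite[Theorem 7.9.8]{Cis}). Consequently, if $P$ is Reedy fibrant, then any morphism $V\to P$ in $s\cS$ with $V\in s\cA$ is equivalent over $P$ to a Reedy fibration in $s\cM$.

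Fix a Reedy fibrant $S\in s\cM$ with affine levels. From now on, all simplicial objects lie over $S$. For such an object $V$ and a finite simplicial set $K$, define
\[
(V^K)_j:=M_{K\by\Delta^j}V\by_{M_{K\by\Delta^j}S}S_j.
\]
This makes sense in both $s\cM$ and $s\cS$, and the two agree when $V\to S$ is a Reedy fibration.

\begin{lemma}\label{powers}
If $p\co V\to W$ is an $n$-hypercover (resp.\ a Reedy fibration), then so is $V^L\to V^K\by_{W^K}W^L$, for all finite $K\subset L$.
\end{lemma}
\begin{proof}
The $j$th matching map is a base change of the map attached to $p$ and the inclusion $(K\by\Delta^j)\cup(L\by\pd\Delta^j)\subset L\by\Delta^j$. Every simplex outside this subcomplex surjects onto $\Delta^j$, so has dimension at least $j$. Now apply Lemma \ref{cells}(1), or its strict analogue.
\end{proof}

Let $\cH$ be the ordinary category of Reedy fibrations $Y\to S$ which are $n$-hypergroupoids. Let $T_n$ be the class of morphisms in $\cH$ which are both Reedy fibrations and $n$-hypercovers.

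For $Y\in\cH$, put $Z:=S\by_{|S|}|Y|$. Then $Z^K\simeq S\by_{|S|}|Y|^K$, where $|Y|^K$ is the power in $\cS_{/|S|}$. By Proposition \ref{hyper} and Lemma \ref{powers}, $Y^K\to Z^K$ is an $n$-hypercover. Lemma \ref{recognise} then gives
\begin{equation}\label{cotensor}
Y^K\in\cH,\qquad|Y^K|\simeq|Y|^K.
\end{equation}
Thus $\cH$ and its pro-category $\pro(\cH)$ are simplicial categories, with $\HHom(X,Y)_m:=\Hom(X,Y^{\Delta^m})$.

\begin{definition}[{\cite[\S3.3]{Pri}}]
An object $\{X_\alpha\}$ of $\pro(\cH)$ is \emph{projective} if, for every $\alpha$ and every $V\to X_\alpha$ in $T_n$, some structure map $X_\beta\to X_\alpha$ lifts to $V$. A \emph{cocell} is a transfinite composite, in $\pro(\cH)$, of base changes of morphisms in $T_n$.

For each $X\in\cH$, choose a cocell $QX\to X$ with $QX$ projective. The simplicial category $\cG_n(S)$ has the same objects as $\cH$, with morphism spaces $\HHom(QX,QY)$.
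\end{definition}

Such cocells exist by the small object argument, in a universe where $\cH$ is small. Let $X^+$ be the fibre product over $X$ of the objects $X\by_WV$, taken over all $V\to W$ in $T_n$ and all maps $X\to W$. Let $QX$ be the limit of $X\leftarrow X^+\leftarrow X^{++}\leftarrow\cdots$. A map $QX\to W$ factors through a finite stage, so lifts to $V$ at the next.

What follows holds for every choice of $Q$. This includes the choice in \cite{Pri}, where cells may be pulled back from outside $\cH$, since each cell can first be pulled back to a term $X_\alpha$ of the preceding stage.

\begin{proposition}\label{maps}
If $\tilde X=\{X_\alpha\}$ is projective and $Y\in\cH$, then realisation induces a weak equivalence
\[
L:=\HHom(\tilde X,Y)\ \to\ R:=\varinjlim_\alpha\Map_{\cS_{/|S|}}(|X_\alpha|,|Y|).
\]
\end{proposition}
\begin{proof}
By \eqref{cotensor}, $|Y^{\Delta^\bullet}|$ is constant. So realisation gives an augmentation from $L$, regarded as a levelwise discrete simplicial space, to $R$. Hypercoverings of spaces are effective (\cite[Theorem 6.5.3.12]{HTT}), so it suffices to show that each map
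\[
L_m\to M_{\pd\Delta^m}L\by_{R^{\pd\Delta^m}}R
\]
is surjective on $\pi_0$.

Put $Z:=S\by_{|S|}|Y|$. For finite $K$, we have
\[
M_KL=\varinjlim_\alpha\Hom(X_\alpha,Y^K),\qquad R^K\simeq\varinjlim_\alpha\Map_{s\cS_{/S}}(X_\alpha,Z^K).
\]
A point of the target is therefore represented by a strict map $h\co X_\alpha\to Y^{\pd\Delta^m}$, together with a lift $b$ of $h$, in $s\cS$, to
\[
B:=Y^{\pd\Delta^m}\by_{Z^{\pd\Delta^m}}Z^{\Delta^m}.
\]

By Proposition \ref{hyper} and Lemma \ref{powers}, $Y^{\Delta^m}\to B$ is an $n$-hypercover. So is its base change $W\to X_\alpha$ along $b$. In particular, the maps $W_j\to(X_\alpha)_j$ are $\oC$-morphisms, so the levels of $W$ are geometric. Proposition \ref{res} now gives an $n$-hypercover $V\to W$ with $V\in s\cA$.

The object $W$ maps to the strict pullback $P:=X_\alpha\by_{Y^{\pd\Delta^m}}Y^{\Delta^m}$, and $P\to X_\alpha$ is a Reedy fibration. Represent $V\to P$ by a Reedy fibration. Then $V\to X_\alpha$ is in $T_n$, so there is a strict lift $X_\beta\to V$. The composite $X_\beta\to P\to Y^{\Delta^m}$ is an element of $L_m$ with boundary $h$. Since $X_\beta\to P$ factors through $W$ in $s\cS$, the induced map to $B$ is homotopic to $b$ over $Y^{\pd\Delta^m}$. This gives the required surjectivity.
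\end{proof}

\subsection{The equivalence}

\begin{theorem}\label{main}
Realisation induces a fully faithful functor of $\infty$-categories
\[
\cG_n(S)\to\cS_{/|S|}.
\]
Its essential image contains every $n$-representable morphism to $|S|$, and consists of $(n+d)$-representable morphisms.

In particular, when $d=0$, $\cG_n(\ast)$ is weakly equivalent to the simplicial category of $n$-geometric stacks. This applies to the strongly quasi-compact $n$-geometric stacks of any HAG context, with hypergroupoids taken either in representable stacks or in $\Aff$.
\end{theorem}
\begin{proof}
Realisation extends to a functor $\rho$ from the ordinary category $\pro(\cH)$ to $\mathrm{Pro}(\cS_{/|S|})$, preserving cofiltered limits. A base change of a morphism in $T_n$ is an inverse system of $n$-hypercovers, so $\rho$ inverts it. Hence $\rho$ inverts cocells, and $\rho(QX)\simeq|X|$.

By \eqref{cotensor}, $\rho$ also inverts the maps $Y\to Y^{\Delta^1}$. In a simplicial category with cotensors by $\Delta^1$, any functor on the underlying category which inverts these maps factors through the associated $\infty$-category (the dual of \cite[Proposition 1.3.4.7]{HA}). Restricting to the objects $QX$ gives the functor in the statement.

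For $Y\in\cH$, the resulting map $\HHom(QX,Y)\to\Map(\rho QX,|Y|)$ is that of Proposition \ref{maps}. To see this, consider the maps of simplicial spaces
\[
\Hom(QX,Y^{\Delta^\bullet})\to\HHom(QX,Y^{\Delta^\bullet})\to\Map(\rho QX,|Y^{\Delta^\bullet}|).
\]
The last two terms are constant up to equivalence. The first map is an equivalence on realisation, because $L\to L^{\Delta^j}$ is a homotopy equivalence for every simplicial set $L$ and every $j$. The composite is the augmentation of Proposition \ref{maps}.

By Lemma \ref{powers} and projectivity, $\HHom(QX,-)$ takes morphisms in $T_n$ to trivial Kan fibrations. It preserves limits, so it does the same to cocells. Thus
\[
\HHom(QX,QY)\simeq\HHom(QX,Y)\simeq\Map_{\cS_{/|S|}}(|X|,|Y|),
\]
and the functor is fully faithful. The statements about its image are Proposition \ref{real} and Theorem \ref{present}, after representing the hypergroupoid of that theorem by a Reedy fibration.
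\end{proof}

When $\cA$ consists of disjoint unions of representable stacks, Theorem \ref{main} thus identifies the $n$-geometric stacks with a full subcategory of $\cG_n(\ast)$. It also shows that a stack is geometric if and only if it is the realisation of an $n$-hypergroupoid for some $n$. The shift by $d=1$ cannot be removed.

\begin{example}\label{BZ}
Let $\cA$ consist of disjoint unions of affine schemes, with the \'etale topology and with $\oC$ the smooth surjections. The nerve of the constant group scheme $\Z$ is a $1$-hypergroupoid in $\cA$, with realisation $B\Z$.

Let $T$ be the triangle $xy(x+y-1)=0$ in the complex affine plane. It carries a Zariski $\Z$-torsor $E$ which is an infinite chain of lines. This scheme is connected and not quasi-compact, so it is not in $\cA$. But $E$ is the pullback of the diagonal of $B\Z$ along the map $T\to B\Z\by B\Z$ classifying the trivial torsor and $E$. Hence $B\Z$ is not $1$-geometric.

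The same torsor shows that, for this $\cA$, being $0$-representable is not a local condition. That is the point at which \cite[Lemma 1.10]{Pri}, and with it the first part of \cite[Theorem 4.15]{Pri}, needs the hypothesis $d=0$.
\end{example}

\end{document}
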